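\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dib}{\bar\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\bom}{\bar\omega}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\sumK}{\sideset{}{'}\sum_{K}}
\newcommand{\fM}{(f\text{-}\M)^k}
\newcommand{\fMP}{(f\text{-}\M\text{-}P)^k}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A single weight in the $\dib$-Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanh's Property $\fMP$ asks for a bounded weight with large Levi form on every thin strip along the boundary of a $q$-pseudoconvex or $q$-pseudoconcave domain. His theorem derives from it the estimate
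\[
\|f(\Lambda)\M u\|^2\lesssim\|\dib u\|^2+\|\dib^*u\|^2+\|u\|^2+C_\M\|u\|_{-1}^2 .
\]
We give a short proof with no pseudodifferential calculus, no decomposition in frequency and no boundary integrals. The weights are glued into a single one, and H\"ormander's inequality is applied to the derivatives of the harmonic part of $u$.

For $1$-form multipliers defined by an indefinite Hermitian form, we show that the statement as printed is false. We prove it in that case with $\M$ and $f(\Lambda)$ interchanged.
\end{abstract}

\section{Introduction}

Subelliptic, superlogarithmic, compactness and multiplier estimates for the $\dib$-Neumann problem can all be obtained from bounded weights with large Levi form. Theorem 1.10 of Khanh's thesis \cite{Kh09} does this in one statement, and that theorem is the subject of this note. We begin with its setting.

\subsection{The $\dib$-Neumann problem}

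Let $\Omega=\{r<0\}\subset\mathbb C^n$ be smooth near $z_0\in b\Omega$. Take coordinates $(x,r)\in\mathbb R^{2n-1}\times\mathbb R$ centered at $z_0$, a small coordinate box $U$, and a neighborhood $V\Subset U$ of $z_0$. Put
\[
t=-r,\qquad G=U\cap\Omega,\qquad S_\delta=\{z\in G:\ t<\delta\}.
\]
We assume $t<1$ on $G$. Let $\omega_1,\dots,\omega_n$ be $(1,0)$-forms, orthonormal for a smooth Hermitian metric, with $\omega_n$ a multiple of $\partial r$. Let $L_1,\dots,L_n$ be the dual fields. All these data are smooth near $\overline U$.

A $(0,k)$-form is written $v=\sum'_Jv_J\bom_J$, with alternating coefficients. Scalar operators act on the coefficients. This applies in particular to the coordinate derivatives $\nabla=(\nabla_1,\dots,\nabla_{2n})$. We call $v$ \emph{tangential} if $v_J\equiv0$ whenever $n\in J$.

Let $\vartheta$ be the formal adjoint of $\dib$, and set
\[
Du=(\dib u,\vartheta u),\qquad Q(u)=\|Du\|^2+\|u\|^2 .
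\]
Throughout, $u$ denotes a form in $C_c^\infty(V\cap\overline\Omega)^k\cap\operatorname{Dom}(\dib^*)$. Thus $u_J=0$ on $b\Omega$ when $n\in J$, and $\dib^*u=\vartheta u$. The norm $\|\cdot\|_{-1}$ is that of the dual of $H^1_0(\Omega)$, the smallest of the usual choices.

For a real function $\phi$ write $\partial\dib\phi=\sum\phi_{ij}\,\omega_i\wedge\bom_j$. Let $\lambda_1\le\dots\le\lambda_{n-1}$ be the eigenvalues of $(r_{ij})_{i,j<n}$. Suppose that, for some $1\le q\le n-1$ and $0\le q_o\le n-1$,
\begin{equation}\label{qcon}
\lambda_1+\dots+\lambda_q\ \ge\ \sum_{j\le q_o}r_{jj}\qquad\text{on }U\cap b\Omega .
\end{equation}
Then $\Omega$ is \emph{$q$-pseudoconvex} if $q>q_o$ and \emph{$q$-pseudoconcave} if $q<q_o$. We take $k\ge q$ in the first case and $k\le q$ in the second, and put
\[
H^\phi(v)=\sumK\sum_{i,j}\phi_{ij}v_{iK}\bar v_{jK}-\sum_{j\le q_o}\phi_{jj}|v|^2 .
\]

\subsection{The $\fM$ estimate}

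The operator $f(\Lambda)$ multiplies the Fourier transform in $x$ by $f(\Lambda_\xi)$, where $\Lambda_\xi=(1+|\xi|^2)^{1/2}$. Here $f$ belongs to the class $\mathcal F$ of smooth functions on $[1,\infty)$ with
\[
0\le f(s)\lesssim s^{1/2},\qquad f'\ge0,\qquad |f^{(m)}(s)|\le C_m|f^{(m-1)}(s)|/s\quad(m\ge1).
\]

There are two kinds of multipliers $\M$, both smooth. A function acts by $\M u=|\M|\,|u|$. A $1$-form $\sum\M_j\bom_j$ acts by $\M u=|B(u)|^{1/2}$, where
\[
B(u)=\sumK\Big|\sum_j\M_ju_{jK}\Big|^2-\sum_{j\le q_o}|\M_j|^2|u|^2 .
\]
We call $\M$ \emph{linear} if $\M u=|Mu|$ for a smooth matrix $M$. Function multipliers are linear. A $1$-form multiplier is linear as soon as $B$ is semidefinite at each point, which always happens when $q_o=0$ (see Section \ref{prelim}).

\begin{definition}
Property $\fMP$ holds if, for each $0<\delta\le\delta_0$, there is a real $\Phi=\Phi^{\delta}\in C^2(S_\delta)$ such that $|\Phi|\le1$ and
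\begin{equation}\label{P}
H^{\Phi}(v)\ \ge\ c\Big(f(1/\delta)^2|\M v|^2+\sum_{j\le q_o}|L_j\Phi|^2|v|^2\Big)
\end{equation}
on $S_\delta$ for all tangential $v$. The weights and $\delta_0$ may depend on $\M$. The constant $c>0$ depends on neither $\delta$ nor $\M$.
\end{definition}

Any uniform bound on $\Phi$ reduces to $|\Phi|\le1$ by scaling. We always take $\delta_0<1/2$. Constants written $C$ or implied by $\lesssim$ do not depend on $u$, $\M$ or $\delta_0$. Those written $C_\M$ may depend on $\M$ and $\delta_0$.

\subsection{Relation with the literature}

For $q_o=0$, $\M=1$ and $f(s)=s^\varepsilon$, the theorem is Catlin's criterion \cite[Theorem 2.2]{C87}. Two methods of proof are in use.

1) Catlin proves an estimate on each strip and applies it to each dyadic frequency piece of $u$. This method is followed in \cite{Kh09} and in Herbig's extension \cite{He07}; see also \cite{KZ10,KZ11}. In \cite{Kh09} it requires the weighted identity with boundary terms, an extension operator, a trace inequality, commutator estimates for the pieces, and a separate treatment of the normal component.

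2) Straube \cite{S97} subtracts from $u$ a form in $H^1_0$ so as to leave harmonic coefficients. He then bounds $\int t^{-2\varepsilon}|u|^2$ by means of one bounded weight. This works even on Lipschitz pseudoconvex domains, and Sarkar \cite{Sa26} has recently removed the boundary regularity and allowed logarithmic factors. However, adding up Catlin's family into one bounded weight lowers the exponent \cite[Remark 1]{S97}. Also, for $\varepsilon=1/2$ the integral diverges unless $u$ vanishes on $b\Omega$.

Our proof is closest to Straube's, and the splitting of $u$ is his. The weighted inequality is H\"ormander's \cite{H65}, and exponentiating a bounded weight is Catlin's device \cite{C84,C87}. Weighted gradient bounds for fractional norms are classical; see \cite{JK95}. Logarithmic weights with a quantitatively large Levi form are studied by Harrington \cite{Ha07}, and powers of the distance serve as weights in \cite{BC00}.

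The step that seems to be new is to apply the weighted inequality to the \emph{derivatives} of the harmonic part. These are controlled in $L^2(t^2dV)$, so the weight may contain the term $-2\log t$. That term absorbs the error made in gluing the $\Phi^\delta$, so nothing is lost in $f$. It also removes every boundary term.

\subsection{The main theorems}

\begin{theorem}\label{main}
Let $\Omega$ be $q$-pseudoconvex with $k\ge q$, or $q$-pseudoconcave with $k\le q$. Let $f\in\mathcal F$, let $\M$ be linear, and assume Property $\fMP$. Then
\begin{equation}\label{fM}
\|f(\Lambda)\M u\|^2\lesssim Q(u)+C_\M\|u\|_{-1}^2 .
\end{equation}
This holds whether $f(\Lambda)$ acts on the function $|Mu|$ or on the components of $Mu$.
\end{theorem}

The statement in \cite{Kh09} also admits indefinite $B$, although its proof handles $\M u$ as a linear expression in $u$. In that case \eqref{fM} can fail, as Proposition \ref{example} shows. It becomes true when $f(\Lambda)$ is applied first.

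\begin{theorem}\label{signed}
Keep the hypotheses of Theorem \ref{main}, but let $\M$ be any $1$-form multiplier. Put $\kappa=\limsup_{s\to\infty}f(s)^2/s$ and $\beta=\sup|\M|^2$. Then
\[
\int_{V\cap\Omega}|\M(f(\Lambda)u)|^2\lesssim(1+\kappa\beta)\,Q(u)+C_\M\|u\|_{-1}^2 .
\]
\end{theorem}

The factor $1+\kappa\beta$ equals $1$ when $f=o(s^{1/2})$. For $f$ of order $s^{1/2}$, the multiplier is required to be bounded in \cite{Kh09} as well.

Sections 2 and 3 prove Theorem \ref{main}. They use no result of \cite{Kh09}, and the only substantial fact quoted is the interior $H^2$ estimate for elliptic equations. Section 4 deals with indefinite $B$ and is not needed for Theorem \ref{main}.

\section{Background}

In this section we put the hypotheses in a convenient form and prove two classical inequalities.

\subsection{Preliminary remarks}\label{prelim}

\emph{The function $f$.} We may assume
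\begin{equation}\label{f}
f>0,\qquad 0\le sf'(s)\le f(s),\qquad f(s)^2\lesssim s .
\end{equation}
Indeed, by $|f'''|\lesssim|f''|/s$ and Gronwall's lemma, $f''$ does not change sign. Since $f$ is nondecreasing and $O(s^{1/2})$, it is concave. Hence $sf'\le f+f'(1)$. Unless $f\equiv0$, the function $f+f'(1)$ satisfies \eqref{f} and is comparable to $f$ on $[2,\infty)$. Substituting it for $f$ preserves \eqref{P} and strengthens \eqref{fM}. (For $(\log s)^\sigma$, substitute $(1+\sigma+\log s)^\sigma$.) By \eqref{f}, $f(s)/s$ is nonincreasing.

\smallskip
\emph{The multiplier.} For a $(0,1)$-form $\mu$, let $\mu\ctr{}$ be the pointwise adjoint of $\mu\wedge{}$. Take $\mu=\sum\overline{\M_j}\,\bom_j=\mu'+\mu''$, where $\mu'$ collects the terms with $j\le q_o$. Then $B(u)=|\mu\ctr u|^2-|\mu'|^2|u|^2$. So $B$ has eigenvalue $|\mu''|^2$ on the forms divisible by $\mu$, and $-|\mu'|^2$ on their orthogonal complement. If $B$ is semidefinite at a point, then $\mu'=0$, $\mu''=0$, or $k\in\{0,n\}$. In each case $|B(u)|=|\mu''\ctr u|^2+|\mu'\wedge u|^2$ there. This proves the linearity claimed above.

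\smallskip
\emph{The Levi form.} For tangential $v$ we have
\begin{equation}\label{levi}
H^r(v)\ge-Ct|v|^2\qquad\text{on }G .
\end{equation}
To see this, note that $\sum_{j\le q_o}r_{jj}\ge\lambda_1+\dots+\lambda_{q_o}$. So \eqref{qcon} forces $\lambda_q\ge0$ if $q>q_o$, and $\lambda_{q+1}\le0$ if $q<q_o$. Hence \eqref{qcon} remains true with $k$ in place of $q$. Diagonalizing $(r_{ij})_{i,j<n}$ gives $H^r(v)\ge0$ on $b\Omega$, and \eqref{levi} follows by smoothness.

\subsection{The basic estimate}

We need H\"ormander's inequality only for forms supported in the interior.

\begin{proposition}\label{basic}
For real $\phi\in C^2(G)$ and $v\in C_c^\infty(G)^k$,
\[
\int_G\big(H^\phi(v)-2|\dib\phi\ctr v|^2\big)e^{-\phi}\le C\int_G\big(|Dv|^2+|v|^2\big)e^{-\phi},
\]
with $C$ independent of $\phi$.
\end{proposition}

\begin{proof}
In this proof, norms and products are those of $L^2(e^{-\phi})$. The adjoint of $\bar L_j$ is $-L_j^\phi$, where $L_j^\phi=L_j-L_j\phi+c_j$ and $c_j$ is smooth and independent of $\phi$. Write $[L_i,\bar L_j]=\sum_l(\alpha_{ij}^lL_l+\gamma_{ij}^l\bar L_l)$. Then $\phi_{ij}=\bar L_jL_i\phi+\sum_l\alpha^l_{ij}L_l\phi$, so
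\begin{equation}\label{comm}
[L_i^\phi,\bar L_j]=\phi_{ij}+\sum_l\big(\alpha_{ij}^lL_l^\phi+\gamma_{ij}^l\bar L_l\big)+O(1).
\end{equation}
Put $N^2=\sum_{j\le q_o}\|L_j^\phi v\|^2+\sum_{j>q_o}\|\bar L_jv\|^2$. We have
\[
\Big\|\sum_j\bom_j\wedge\bar L_jv\Big\|^2=\sum_j\|\bar L_jv\|^2-\sumK\sum_{i,j}(\bar L_jv_{iK},\bar L_iv_{jK}),
\]
and integration by parts yields
\begin{multline*}
\Big\|\sum_j\bom_j\wedge\bar L_jv\Big\|^2+\sumK\Big\|\sum_jL_j^\phi v_{jK}\Big\|^2\\
=N^2+\sumK\sum_{i,j}\big([L_i^\phi,\bar L_j]v_{iK},v_{jK}\big)-\sum_{j\le q_o}\big([L_j^\phi,\bar L_j]v,v\big).
\end{multline*}
Insert \eqref{comm}. For every $l$, one of $L_l^\phi,\bar L_l$ occurs in $N$, and the other is minus its adjoint. So the terms other than $\phi_{ij}$ contribute $O(N\|v\|+\|v\|^2)$, and the right side is at least $\int H^\phi(v)e^{-\phi}-C\|v\|^2$.

Up to $O(|v|)$, the two forms on the left are $\dib v$ and $-\vartheta v-\dib\phi\ctr v$. So the left side is at most $2\|\dib\phi\ctr v\|^2+C(\|Dv\|^2+\|v\|^2)$.
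\end{proof}

\subsection{A Hardy inequality}

\begin{lemma}\label{hardy}
If $g$ is Lipschitz on $\overline G$ and vanishes outside a compact subset of $U$, then
\[
\|f(\Lambda)g\|^2\lesssim\int_Gt^2f(1/t)^2\big(|\nabla g|^2+|g|^2\big).
\]
\end{lemma}

\begin{proof}
Fix $\xi$, let $\lambda=\Lambda_\xi$, and let $y(t)$ be the Fourier transform of $g$ in $x$ at $\xi$. Put $b(t)=\min(t,1/\lambda)$. With norms in $L^2(0,\infty)$,
\[
\|y\|^2=\int b'|y|^2+\int_{1/\lambda}^\infty|y|^2\le2\|by'\|\,\|y\|+\lambda^2\|by\|^2 .
\]
Hence $\|y\|^2\le4\|by'\|^2+2\lambda^2\|by\|^2$. Moreover $f(\lambda)b(t)\le tf(1/t)$. For $t\le1/\lambda$ this holds because $f$ is nondecreasing, and for $t\ge1/\lambda$ because $f(s)/s$ is nonincreasing. Multiply by $f(\lambda)^2$ and integrate in $\xi$.
\end{proof}

\section{Sufficiency of Property $\fMP$}

In this section we prove Theorem \ref{main}.

\subsection{Reduction to harmonic coefficients}

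Fix $\zeta\in C_c^\infty(U)$ with $\zeta=1$ on $V$.

\begin{lemma}\label{split}
We can write $u=u^0+h$, with both terms supported in $\operatorname{supp}\zeta$, so that $u^0\in H_0^1(G)$, the form $h\in H^1(G)\cap C^\infty(G)$ is tangential, and
\begin{equation}\label{bounds}
\|u^0\|_1+\|h\|+\|Dh\|+\|t\nabla h\|+\|t\nabla Dh\|\lesssim Q(u)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $P=1+\sum X^*X$, where $X$ runs over the real and imaginary parts of the $L_j$. This scalar elliptic operator maps $H_0^1(G)$ isomorphically onto $H^{-1}(G)$, by Lax--Milgram. It has the same principal part as $\dib\vartheta+\vartheta\dib$, namely $-\sum L_j\bar L_j$. Therefore $\|Pu\|_{H^{-1}(G)}\lesssim Q(u)^{1/2}$.

Solve $Pw=Pu$ with $w\in H_0^1(G)$, and put $h_1=u-w$. Then $Ph_1=0$, so $h_1$ is smooth in $G$, and
\[
\|w\|_1+\|h_1\|+\|Dh_1\|\lesssim Q(u)^{1/2}.
\]
If $n\in J$, then $u_J$ is already in $H_0^1(G)$, so $w_J=u_J$. Thus $h_1$ is tangential.

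Let $d$ be the distance to $bG$. The interior $H^2$ estimate \cite[Theorem 9.11]{GT}, rescaled to balls of radius $\rho\le1$ with $B_{2\rho}\subset G$, reads
\[
\rho\|\nabla g\|_{B_\rho}+\rho^2\|\nabla^2g\|_{B_\rho}\lesssim\|g\|_{B_{2\rho}}+\rho^2\|Pg\|_{B_{2\rho}} .
\]
Summing over a Whitney covering of $G$ gives
\[
\|d\nabla g\|+\|d^2\nabla^2g\|\lesssim\|g\|+\|d^2Pg\|\qquad(g\in C^\infty(G)).
\]
Apply this to $h_1$, and then to $Dh_1$. Since $P$ is scalar, $PDh_1=[P,D]h_1$ involves at most two derivatives of $h_1$. We obtain
\[
\|d\nabla h_1\|+\|d\nabla Dh_1\|\lesssim\|h_1\|+\|Dh_1\| .
\]
As $t\lesssim d$ on $\operatorname{supp}\zeta$, the forms $u^0=\zeta w$ and $h=\zeta h_1$ have the required properties.
\end{proof}

\subsection{Estimate with a single weight}

\begin{theorem}\label{strip}
Assume Property $\fMP$ for an arbitrary multiplier $\M$. Let $a(t)=t^2$ and $\tau\le\delta_0/2$. If $v\in C^\infty(G)\cap L^2(G)$ is tangential and vanishes outside a compact subset of $U$, then
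\begin{equation}\label{weighted}
\int_{S_\tau}a(t)f(1/t)^2|\M v|^2\lesssim\int_Ga(t)\big(|Dv|^2+|v|^2\big).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $v\in C_c^\infty(G)$. Indeed, cutting $v$ off between $t=\eta$ and $t=2\eta$ produces on the right an error $O(\int_{S_{2\eta}}|v|^2)$, which tends to $0$ with $\eta$.

Put $\theta=\log\big(a(\delta_0)/a(t)\big)$. Choose $0\le\chi\in C_c^\infty(-1,1)$ with $\sum_{m\in\mathbb Z}\chi(s-m)=1$. For $m\ge1$, let $\delta_m\le\delta_0$ be a value of $t$ at which $\theta=m-1$, and let $\Phi_m=\Phi^{\delta_m}$. Define
\[
\phi=\theta+\varepsilon\sum_{m\ge1}w_m,\qquad w_m=\chi(\theta-m)\,e^{\varepsilon\Phi_m},
\]
where $\varepsilon\le\min(c,1/4)$ is fixed so small that $|\varepsilon\sum\chi'(\theta-m)e^{\varepsilon\Phi_m}|\le1$.

The support of $w_m$ lies in $S_{\delta_m}$, so $\phi\in C^2(G)$. Since $a(t)f(1/t)^2$ is nondecreasing, on that support we have
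\begin{equation}\label{shell}
f(1/t)^2\le\frac{a(\delta_m)}{a(t)}f(1/\delta_m)^2\le e^2f(1/\delta_m)^2 .
\end{equation}
Also $\sum w_m\le2$ on $G$, and $\sum w_m\ge1/2$ on $S_\tau$, where $\theta\ge1$.

Because $v$ is tangential and $q_o<n$, terms containing $\partial r$ or $\dib r$ drop out of $H^\phi(v)$ and of $\dib\phi\ctr v$. Hence
\begin{align*}
H^\phi(v)={}&\frac{a'}{a}\Big(1+\varepsilon\sum_m\chi'(\theta-m)e^{\varepsilon\Phi_m}\Big)H^r(v)\\
&+\varepsilon^2\sum_mw_m\Big(H^{\Phi_m}(v)-\varepsilon\sum_{j\le q_o}|L_j\Phi_m|^2|v|^2+\varepsilon|\dib\Phi_m\ctr v|^2\Big),\\
2|\dib\phi\ctr v|^2={}&2\varepsilon^4\Big|\sum_mw_m\,\dib\Phi_m\ctr v\Big|^2\le4\varepsilon^4\sum_mw_m|\dib\Phi_m\ctr v|^2 .
\end{align*}
The coefficient of $H^r(v)$ lies between $0$ and $C/t$, so by \eqref{levi} the first line is at least $-C|v|^2$. The third line is at most the last term of the second. The rest of the second line is bounded below by \eqref{P}. Together with \eqref{shell}, this gives
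\[
H^\phi(v)-2|\dib\phi\ctr v|^2\ \ge\ c\,\varepsilon^2e^{-2}\Big(\sum_mw_m\Big)f(1/t)^2|\M v|^2-C|v|^2 .
\]
Since $e^{-\phi}$ is comparable to $a(t)/a(\delta_0)$, Proposition \ref{basic} yields \eqref{weighted}.
\end{proof}

\begin{remark}\label{general}
For use in Section 4, we list all that the proof required of $a$ and $\tau$. The function $a$ is positive and $C^2$ on $(0,1]$, with $0\le ta'\le5a$. The product $a(t)f(1/t)^2$ is nondecreasing, and $a(\tau)\le a(\delta_0)/e$. Finally $a=O(t^2)$, with a constant that does not enter \eqref{weighted}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Split $u=u^0+h$ by Lemma \ref{split}. Each derivative $v=\nabla_\nu h$ is tangential, and $Dv=\nabla_\nu Dh+O(|\nabla h|+|h|)$. So Theorem \ref{strip} and \eqref{bounds} give
\[
\int_{S_\tau}t^2f(1/t)^2|M\nabla h|^2\lesssim Q(u)\qquad(\tau\le\delta_0/2).
\]
Now $\nabla(Mu)=M\nabla h+M\nabla u^0+(\nabla M)u$, and $t^2f(1/t)^2\lesssim\tau$ on $S_\tau$. Therefore
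\begin{equation}\label{grad}
\int_{S_\tau}t^2f(1/t)^2\big(|\nabla(Mu)|^2+|Mu|^2\big)\lesssim(1+C_\M\tau)\,Q(u).
\end{equation}
Fix $\tau$ so small that $C_\M\tau\le1$.

Let $g$ be either $|Mu|$ or a component of $Mu$. In both cases $g$ is Lipschitz and $|\nabla g|\le|\nabla(Mu)|$ almost everywhere. Let $\psi(t)$ be a cutoff equal to $1$ for $t\le\tau/2$ and to $0$ for $t\ge\tau$, and put $G'=G\cap\{t>\tau/2\}$. We estimate $\psi g$ by Lemma \ref{hardy} and \eqref{grad}. For $g_1=(1-\psi)g$ we use $\|f(\Lambda)g_1\|^2\lesssim\|g_1\|\,\|\Lambda g_1\|$. The result is
\[
\|f(\Lambda)g\|^2\lesssim Q(u)+C_\M\|u\|_{L^2(G')}\|u\|_{H^1(G')} .
\]

It remains to bound the interior term. By \eqref{bounds}, $\|tu\|_1\lesssim Q(u)^{1/2}$. Since $tu\in H_0^1(\Omega)$, we also have $(u,tu)\lesssim\|u\|_{-1}Q(u)^{1/2}$. As $t>\tau/2$ on $G'$, these two bounds and Young's inequality give
\begin{equation}\label{interior}
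C_\M\|u\|_{L^2(G')}\|u\|_{H^1(G')}\le C_\M'\|u\|_{-1}^{1/2}Q(u)^{3/4}\le Q(u)+C_\M''\|u\|_{-1}^2 .
\end{equation}
This proves \eqref{fM}.\qed

\section{Some remarks about indefinite multipliers}

In this section we show that \eqref{fM} does not extend to indefinite $B$, and then prove Theorem \ref{signed}.

\subsection{Failure of the printed estimate}

\begin{proposition}\label{example}
In $\mathbb C^4$ let $r=2\re z_4+2(\re z_2)^2$, with orthonormal frame $dz_1,dz_2,dz_3,\partial r$. Take $q_o=1$, $q=k=2$, $\M=\bom_1+\bom_2$ and $f(s)=s^{1/4}$. Then $\Omega$ is $2$-pseudoconvex and has Property $\fMP$ at $0$. But \eqref{fM} fails in every neighborhood of $0$, whatever the constants.
\end{proposition}

\begin{proof}
We use the tangential coordinates $x=(z_1,z_2,z_3,\im z_4)$. Since $\partial\dib r=\omega_2\wedge\bom_2$, condition \eqref{qcon} holds. For tangential $v$,
\[
B(v)=|v_{12}|^2+2\re(v_{13}\bar v_{23}).
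\]
The bounded weight $\Phi=r/\delta+|z_3|^2$ satisfies $L_1\Phi=0$ and
\[
H^\Phi(v)\ge\delta^{-1}\big(|v_{12}|^2+|v_{23}|^2\big)+|v_{13}|^2\ge\delta^{-1/2}|B(v)| .
\]
This is \eqref{P}.

Let $\psi\ge0$ be a cutoff with small support, equal to $1$ near $0$. For an entire function $y(z_2,z_4)$ take $u=\psi\,(y\,\bom_1+\bom_2)\wedge\bom_3$. As $\dib y=0$ and $L_1y=L_3y=0$, we have $Q(u)\lesssim1+\|y\|^2$, with the norm of $L^2(G)$. Also $\M u=\sqrt2\,g[y]$, where $g[y]=\psi|\re y|^{1/2}$. So \eqref{fM} would imply
\begin{equation}\label{false}
\|\Lambda^{1/4}g[y]\|^2\lesssim1+\|y\|^2 .
\end{equation}

Let $\Theta(w)=\sum_{m\in\mathbb Z}e^{2mw-m^2}$. The function $p(w)=|\Theta(w)|e^{-(\re w)^2}$ has periods $1$ and $\pi i$, and $p(0)>0$. Put
\[
y_\lambda=\lambda^{1/2}e^{\lambda z_4}\Theta(\lambda^{1/2}z_2),\qquad\text{so that}\qquad|y_\lambda|=\lambda^{1/2}e^{-\lambda t/2}p(\lambda^{1/2}z_2).
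\]
As $\lambda\to\infty$, the $y_\lambda$ stay bounded in $L^2(G)$ and tend to $0$ uniformly on each set $\{t>\tau\}$. Fix $y$ and $\varepsilon>0$, and write $g_\lambda=g[y+\varepsilon y_\lambda]$. We claim that, with $C$ and $c_1>0$ independent of $y$ and $\varepsilon$,
\begin{equation}\label{step}
\limsup\|y+\varepsilon y_\lambda\|^2\le\|y\|^2+C\varepsilon^2,\qquad
\liminf\|\Lambda^{1/4}g_\lambda\|^2\ge\|\Lambda^{1/4}g[y]\|^2+c_1\varepsilon .
\end{equation}
The first inequality holds because $y_\lambda\to0$ weakly.

For the second, let $T$ be the translation by $\pi/(2\lambda)$ in $\im z_4$, so that $Ty_\lambda=iy_\lambda$. On a small box about $0$,
\[
Tg_\lambda-g_\lambda=\varepsilon^{1/2}\big(|\im y_\lambda|^{1/2}-|\re y_\lambda|^{1/2}\big)+O(\sup|y|^{1/2}).
\]
Square this and integrate over the part of the box where $t<1/\lambda$, first in $\im z_4$. The main term gives at least a constant times $\varepsilon\int|y_\lambda|\gtrsim\varepsilon\lambda^{-1/2}$, and the error gives $O(\lambda^{-1})$. By Plancherel,
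\[
\|\Lambda^{1/4}g_\lambda\|^2_{t<1/\lambda}\gtrsim\lambda^{1/2}\|Tg_\lambda-g_\lambda\|^2_{t<1/\lambda}\gtrsim\varepsilon-o(1).
\]
On $\{t>\tau\}$ we have $g_\lambda\to g[y]$ in $L^2$, so the norm there is lower semicontinuous. Adding the two regions and letting $\tau\to0$ proves \eqref{step}.

Starting from $y=0$, apply \eqref{step} $N$ times with $\varepsilon=N^{-1/2}$. We reach a function $y$ with $\|y\|^2\le2C$ and $\|\Lambda^{1/4}g[y]\|^2\ge c_1N^{1/2}/2$. This contradicts \eqref{false} for large $N$.
\end{proof}

\subsection{Proof of Theorem \ref{signed}}

We assume \eqref{f}. The argument uses only upper bounds for the symbol of $f(\Lambda)$ and for its differences. It therefore also covers the original $f\in\mathcal F$, which is smaller by a constant. Write $f_t=f(1/t)$, and split $u=u^0+h$ as in Lemma \ref{split}.

\smallskip
\textbf{Step 1.} Apply Remark \ref{general} with $\tau_0=\delta_0/20$ in place of $\tau$ and with
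\[
a(t)=\frac{t^2}{t^2+\sigma^2}\cdot\frac{t+\tau_0}{t+\delta_0}\cdot f_t^{-2}.
\]
All three factors are nondecreasing. The middle one lies between $1/20$ and $1$, and it ensures $a(\tau_0)\le a(\delta_0)/e$. Letting $\sigma\to0$ we get, for $v$ as in Theorem \ref{strip},
\begin{equation}\label{second}
\int_{S_{\tau_0}}|B(v)|\lesssim\|f_t^{-1}Dv\|^2+\|f_t^{-1}v\|^2 .
\end{equation}

\smallskip
\textbf{Step 2.} We show that the right side is $\lesssim Q(u)$ for $v=\zeta f(\Lambda)h$. From \eqref{f},
\[
f(\lambda)\le f_t\,(1+t\lambda),\qquad|f(\lambda)-f(\lambda')|\le|\lambda-\lambda'|\,f(\lambda')/\lambda' .
\]
The first inequality gives
\begin{equation}\label{ft}
\|f_t^{-1}f(\Lambda)w\|\le\|w\|+\|t\Lambda w\| .
\end{equation}
The second, with Young's convolution inequality in $\xi$, gives $\|[A,f(\Lambda)]w\|\lesssim\|f(\Lambda)\Lambda^{-1}w\|$ on each level set of $t$, for $A\in C_c^\infty(\mathbb R^{2n})$.

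Write $D=\sum_{\nu=0}^{2n}A_\nu\nabla_\nu$ on $U$, with $\nabla_0=1$ and $A_\nu\in C_c^\infty(\mathbb R^{2n})$. Then
\[
Dv=\zeta f(\Lambda)Dh+\zeta\sum_\nu[A_\nu,f(\Lambda)]\nabla_\nu h+O(|f(\Lambda)h|).
\]
By \eqref{ft} and \eqref{bounds}, it remains only to bound $\|\Lambda^{-1}\nabla_\nu h\|$. For a derivative in $x$ this is at most $\|h\|$. The derivative in $r$ is a smooth combination of $\bar L_n$ and derivatives in $x$. Since $h$ is tangential, $|\bar L_nh|\lesssim|\dib h|+|h|$. So $\|\Lambda^{-1}\nabla_\nu h\|\lesssim Q(u)^{1/2}$ in all cases, and \eqref{second} gives
\[
\int_{S_{\tau_0}\cap V}|B(f(\Lambda)h)|\lesssim Q(u).
\]

\smallskip
\textbf{Step 3.} We pass from $h$ to $u$. Pointwise,
\[
|B(f(\Lambda)u)|\le|B(f(\Lambda)h)|+\beta\,|f_tf(\Lambda)u^0|\cdot|f_t^{-1}f(\Lambda)(u+h)| .
\]
By \eqref{ft} and \eqref{bounds}, the last factor has $L^2$ norm $\lesssim Q(u)^{1/2}$. Put $\kappa_\tau=\sup_{s\ge1/\tau}f(s)^2/s$. For $t<\tau$ we have $f_tf(\lambda)\le f(\lambda+1/t)^2\le\kappa_\tau(\lambda+1/t)$. Hardy's inequality $\|u^0/t\|\lesssim\|u^0\|_1$ for $u^0\in H_0^1$ now gives
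\[
\|f_tf(\Lambda)u^0\|_{t<\tau}\le\kappa_\tau\big(\|\Lambda u^0\|+\|u^0/t\|\big)\lesssim\kappa_\tau Q(u)^{1/2}.
\]
Choose $\tau\le\tau_0$ with $\beta\kappa_\tau\le1+\beta\kappa$. Then the integral of $|B(f(\Lambda)u)|$ over $S_\tau\cap V$ is $\lesssim(1+\kappa\beta)Q(u)$. Over the rest of $V\cap\Omega$ it is at most $C_\M\|u\|_{L^2(G')}\|u\|_{H^1(G')}$, where $G'=G\cap\{t>\tau/2\}$. This is bounded by \eqref{interior}.\qed

\begin{thebibliography}{KZ11}

\bibitem[BC00]{BC00} B. Berndtsson and P. Charpentier, A Sobolev mapping property of the Bergman kernel, \emph{Math. Z.} 235 (2000), 1--10.

\bibitem[C84]{C84} D. Catlin, Global regularity of the $\dib$-Neumann problem, \emph{Proc. Sympos. Pure Math.} 41 (1984), 39--49.

\bibitem[C87]{C87} D. Catlin, Subelliptic estimates for the $\dib$-Neumann problem on pseudoconvex domains, \emph{Ann. of Math.} 126 (1987), 131--191.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

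\bibitem[Ha07]{Ha07} P. S. Harrington, A quantitative analysis of Oka's lemma, \emph{Math. Z.} 256 (2007), 113--138.

\bibitem[He07]{He07} A.-K. Herbig, A sufficient condition for subellipticity of the $\dib$-Neumann operator, \emph{J. Funct. Anal.} 242 (2007), 337--362.

\bibitem[H65]{H65} L. H\"ormander, $L^2$ estimates and existence theorems for the $\dib$ operator, \emph{Acta Math.} 113 (1965), 89--152.

\bibitem[JK95]{JK95} D. Jerison and C. E. Kenig, The inhomogeneous Dirichlet problem in Lipschitz domains, \emph{J. Funct. Anal.} 130 (1995), 161--219.

\bibitem[Kh09]{Kh09} T. V. Khanh, \emph{A general method of weights in the $\dib$-Neumann problem}, Ph.D. thesis, Padova, 2009; arXiv:1001.5093.

\bibitem[KZ10]{KZ10} T. V. Khanh and G. Zampieri, Regularity of the $\dib$-Neumann problem at point of infinite type, \emph{J. Funct. Anal.} 259 (2010), 2760--2775.

\bibitem[KZ11]{KZ11} T. V. Khanh and G. Zampieri, Subellipticity of the $\dib$-Neumann problem on a weakly $q$-pseudoconvex/concave domain, \emph{Adv. Math.} 228 (2011), 1938--1965.

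\bibitem[Sa26]{Sa26} A. D. Sarkar, Gromov hyperbolicity, finite type, and subellipticity on $\mathbb C$-convex domains, arXiv:2610.10445.

\bibitem[S97]{S97} E. J. Straube, Plurisubharmonic functions and subellipticity of the $\dib$-Neumann problem on non-smooth domains, \emph{Math. Res. Lett.} 4 (1997), 459--467.

\end{thebibliography}

\end{document}
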